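\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}

\begin{document}
\title{\bf Explicit counter-examples to Wente-type estimates for Neumann problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Da Lio and Palmurella, and independently Hirsch, found that Wente's estimate fails under Neumann boundary conditions. We give a short proof in which both the data and the solution are explicit, and the equation is checked by one integration by parts in one variable. We also simplify the proofs of the two results of Da Lio and Palmurella on compatible Neumann conditions.
\end{abstract}

{\small {\bf MSC 2020.} 35J25, 35J05, 35B65}

\section{Introduction}
The Jacobian of two $H^1$ functions in the plane behaves better than a general integrable function. The basic instance is the following theorem of Wente \cite{Wente}, in the form given by Brezis and Coron \cite{BrCo}; it was later explained by means of Hardy spaces in \cite{CLMS}. We write $D^2$ for the unit disk of $\R^2=\C$ and $\nabla^\perp b=(\p_{x_2}b,-\p_{x_1}b)$, so that $\nabla a\cdot\nabla^\perp b$ is the Jacobian of $(a,b)$.

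\begin{Th}[\cite{Wente,BrCo}]\label{ThWente}
If $a,b\in H^1(D^2)$ and $u\in W^{1,1}_0(D^2)$ satisfies $-\Delta u=\nabla a\cdot\nabla^\perp b$, then:
\[
\|u\|_{L^\infty(D^2)}+\|\nabla u\|_{L^2(D^2)}\le C\|\nabla a\|_{L^2(D^2)}\|\nabla b\|_{L^2(D^2)}.
\]
\end{Th}

Let $\nu$ be the outer unit normal and $\tau$ the counterclockwise unit tangent of $\p D^2$. The Neumann counterpart of this problem is:
\begin{equation}\label{NH}
\left\{\begin{array}{ll}
-\Delta\varphi=\nabla a\cdot\nabla^\perp b&\quad\mbox{in }D^2,\\
\p_\nu\varphi=0&\quad\mbox{on }\p D^2.
\end{array}\right.
\end{equation}
By a solution we mean a function $\varphi\in W^{1,1}(D^2)$ such that:
\begin{equation}\label{NHweak}
\int_{D^2}\nabla\varphi\cdot\nabla\zeta\,dx=\int_{D^2}\zeta\,\nabla a\cdot\nabla^\perp b\,dx
\qquad\mbox{for all }\zeta\in C^1(\bar D^2).
\end{equation}
Solutions are unique up to constants.\footnote{Let $u$ be the difference of two solutions, and let $g\in C_c^\infty(D^2)$ have zero mean. Testing with a classical solution $\zeta\in C^\infty(\bar D^2)$ of $-\Delta\zeta=g$, $\p_\nu\zeta=0$ gives $\int ug=\int\nabla u\cdot\nabla\zeta=0$. Hence $u$ is constant. The same argument applies to \eqref{NCweak}.}
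Our purpose is to give an elementary proof of the main result of Da Lio and Palmurella \cite[Theorem 1.2]{DLP}, which we state in a slightly stronger form.

\begin{Th}\label{ThH1}
For suitable $a,b\in C^0(\bar D^2)\cap H^1(D^2)$, problem \eqref{NH} is solvable and its solution with zero mean belongs neither to $H^1(D^2)$ nor to $L^\infty(D^2)$.
\end{Th}

With $t+i\theta=\log\frac{z+1}{z-1}$, $\frac\pi2<\theta<\frac{3\pi}2$, and $s=\sqrt{1+t^2}$, the example is:
\begin{equation}\label{example}
a+ib=\theta^{1/2}s^{-3/4}e^{-is},\qquad \varphi=\int_0^t(1+\sigma^2)^{-1/4}\,d\sigma.
\end{equation}
Since $|a+ib|^2$ is linear in $\theta$ and the phase depends only on $t$, the Jacobian in the variables $(t,\theta)$ depends only on $t$. Thus \eqref{NH} becomes an ordinary differential equation.

We know of two earlier approaches. The one in \cite{DLP} derives a formula for the trace of the solution from the Green function of the half-plane, and studies it through the duality between $H^{1/2}$ and $H^{-1/2}$.\footnote{All references to \cite{DLP} and \cite{Hir} are to the arXiv versions. In Theorem \ref{ThH1} neither $a$ nor $b$ can be Lipschitz, since the Jacobian would then be in $L^2$. For this reason the example of \cite[Section 3.3]{DLP}, where $a$ is a smooth cut-off function, needs to be modified.}
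Independently, Hirsch \cite{Hir} treated the problem with constant normal derivative. Following a suggestion of Millot, he uses truncated M\"obius maps whose Jacobians concentrate at a boundary point. Theorem \ref{ThWente} and the Dirichlet-to-Neumann map then show that the energies of the solutions diverge, and an inductive functional-analytic construction turns this sequence into a single pair $(a,b)$. The verification of \eqref{example} uses none of these tools. Hirsch's pair has the further property that $\nabla a,\nabla b$ lie in the Lorentz space $L^{2,1}(D^2)$, defined by:
\[
\|f\|_{L^{2,1}}=\int_0^\infty|\{x\in D^2:|f(x)|\ge\lambda\}|^{1/2}\,d\lambda<\infty.
\]
We recover this too, by changing the amplitude in \eqref{example} (Proposition \ref{PropLor}).

The other two theorems proved in \cite{DLP} concern the \emph{compatible} Neumann problem, which is motivated by the study of elastic plates \cite{DLPR}:
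\begin{equation}\label{NC}
\left\{\begin{array}{ll}
-\Delta w=\nabla a\cdot\nabla^\perp b&\quad\mbox{in }D^2,\\
\p_\nu w=-a\,\p_\tau b&\quad\mbox{on }\p D^2.
\end{array}\right.
\end{equation}
As $\nabla^\perp b\cdot\nu=\p_\tau b$, its weak form for $w\in W^{1,1}(D^2)$ is:
\begin{equation}\label{NCweak}
\int_{D^2}(\nabla w+a\nabla^\perp b)\cdot\nabla\zeta\,dx=0\qquad\mbox{for all }\zeta\in C^1(\bar D^2).
\end{equation}

\begin{Th}[{\cite[Theorem 1.4]{DLP}}]\label{ThLinf}
For suitable $a,b\in(L^\infty\cap H^1)(D^2)$, the solution of \eqref{NC} with zero mean is unbounded.
\end{Th}

\begin{Th}[{\cite[Theorem 1.5]{DLP}}]\label{ThL21}
If $a\in(L^\infty\cap H^1)(D^2)$ and $\nabla b\in L^{2,1}(D^2)$, the solution $w$ of \eqref{NC} with zero mean satisfies:
\[
\|w\|_{L^\infty}+\|\nabla w\|_{L^{2,1}}\le C\|a\|_{L^\infty}\|\nabla b\|_{L^{2,1}}.
\]
\end{Th}

We reduce Theorem \ref{ThLinf} to the Cauchy--Riemann equations. For Theorem \ref{ThL21} we keep the strategy of \cite{DLP}, namely $L^p$ bounds followed by interpolation, but one reflection replaces the auxiliary Dirichlet problems and the trace estimates.

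Section 2 contains the proof of Theorem \ref{ThL21}, and Section 3, which is independent of it, contains the counter-examples. The whole proof of Theorem \ref{ThH1} is in Subsections \ref{SubStrip} and \ref{SubH1}.

\section{Proof of Theorem \ref{ThL21}}
We use three classical facts.
\begin{enumerate}
\item[$i)$] The Riesz transforms $R_j$, with symbols $-i\xi_j/|\xi|$, are bounded on $L^4(\R^2)$ \cite[Chapters II and III]{Ste}.
\item[$ii)$] A linear operator which is bounded on $L^{4/3}$ and on $L^4$ is bounded on $L^{2,1}$ \cite[Chapter V, Theorem 3.15]{SW}.
\item[$iii)$] If $w\in W^{1,1}(D^2)$ has zero mean, then $|w(x)|\le C\int_{D^2}|x-y|^{-1}|\nabla w(y)|\,dy$ for a.e.\ $x\in D^2$ \cite[Lemma 7.16]{GT}.
\end{enumerate}
Let $P$ be the orthogonal projection of $L^2(D^2,\R^2)$ onto its closed subspace $\{\nabla u:u\in H^1(D^2)\}$. By \eqref{NCweak} and uniqueness, $\nabla w=-P(a\nabla^\perp b)$.

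\medskip
{\bf Step 1.} We show that $P$ is bounded on $L^4$. The tool is the usual even reflection across the circle, which serves in \cite[Section 2]{Hir} to prove uniqueness. Let $X\in L^4(D^2,\R^2)$, $PX=\nabla u$ and $\iota(x)=x/|x|^2$. Extend $u$ and $X$ to $\R^2$ by:
\[
\tilde u=u\circ\iota,\qquad \tilde X=(D\iota)^T(X\circ\iota)\qquad\mbox{for }|x|>1.
\]
The map $\iota$ fixes each point of $\p D^2$, and $|x|^2D\iota(x)$ is an orthogonal matrix. Hence $\tilde u\in H^1_{loc}(\R^2)$, both $\nabla\tilde u$ and $\tilde X$ are in $L^2(\R^2)$, and:
\[
\int_{|x|>1}|\tilde X|^4\,dx=\int_{D^2}|y|^4|X(y)|^4\,dy\le\int_{D^2}|X|^4\,dy.
\]
If $\zeta\in C_c^\infty(\R^2)$, then $\zeta\circ\iota$ vanishes near $0$, and the same change of variables gives:
\[
\int_{\R^2}(\nabla\tilde u-\tilde X)\cdot\nabla\zeta\,dx=\int_{D^2}(PX-X)\cdot\nabla(\zeta+\zeta\circ\iota)\,dx=0.
\]
So the curl-free field $\nabla\tilde u$ has the same divergence as $\tilde X$. Taking Fourier transforms, we find $\p_j\tilde u=-\sum_kR_jR_k\tilde X_k$. By $i)$, $\|PX\|_{L^4}\le C\|X\|_{L^4}$.

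\medskip
{\bf Step 2.} Being self-adjoint, $P$ extends by duality to a bounded operator on $L^{4/3}$. By $ii)$:
\[
\|\nabla w\|_{L^{2,1}}\le C\|a\nabla^\perp b\|_{L^{2,1}}\le C\|a\|_{L^\infty}\|\nabla b\|_{L^{2,1}}.
\]
Comparing a measurable set $E$ with the disk of equal area centred at $x$, we have $\int_E|x-y|^{-1}dy\le2\sqrt{\pi|E|}$. Therefore $iii)$ yields, for a.e.\ $x$:
\[
|w(x)|\le C\int_0^\infty\!\!\int_{\{|\nabla w|\ge\lambda\}}\frac{dy}{|x-y|}\,d\lambda\le C\|\nabla w\|_{L^{2,1}}.
\]
This proves the theorem.\hfill$\Box$

\section{Proof of Theorems \ref{ThH1} and \ref{ThLinf}}
As in \cite{DLP}, we use conformal invariance and data which depend on the angle and on the logarithm of the distance to a boundary point. We work on a strip instead of a half-plane.

\subsection{A change of variables}\label{SubStrip}
The M\"obius map $\frac{z+1}{z-1}$ sends $D^2$ onto the left half-plane. Hence
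\[
t+i\theta=\log\frac{z+1}{z-1}
\]
maps $D^2$ conformally onto the strip $S=\R\times(\frac\pi2,\frac{3\pi}2)$. The functions $t,\theta$ are smooth on $\bar D^2\setminus\{\pm1\}$, and $t\to\pm\infty$ as $z\to\pm1$. Since $t=\log|z+1|-\log|z-1|$, we have:
\begin{equation}\label{tfacts}
t\in W^{1,1}(D^2),\qquad t(-z)=-t(z).
\end{equation}
We use the same letter for a function on $D^2$ and for the corresponding function on $S$; the symbol $\nabla$ always refers to the variables of $D^2$. By conformality:
\begin{equation}\label{conf}
\nabla u\cdot\nabla v\,dx=(u_tv_t+u_\theta v_\theta)\,dt\,d\theta,\qquad
\nabla u\cdot\nabla^\perp v\,dx=(u_tv_\theta-u_\theta v_t)\,dt\,d\theta.
\end{equation}

\subsection{The $L^\infty$ counter-example}
{\bf Proof of Theorem \ref{ThLinf}.} We use the iterated logarithm, a classical example of an unbounded holomorphic function with bounded imaginary part and finite Dirichlet integral. Set:
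\[
a=1,\qquad u+ib=\log(t+i\theta),\qquad 0<b<\pi.
\]
By \eqref{conf}:
\[
\int_{D^2}|\nabla u|^2dx=\int_{D^2}|\nabla b|^2dx=\int_S\frac{dt\,d\theta}{t^2+\theta^2}=\pi\log3,
\]
so $u,b\in H^1(D^2)$. The Cauchy--Riemann equations say that $\nabla u=\nabla^\perp b$. If $\bar u$ is the mean of $u$ over $D^2$, then $w=\bar u-u$ has zero mean and satisfies $\nabla w+a\nabla^\perp b=0$, hence \eqref{NCweak}. It is unbounded because $u=\frac12\log(t^2+\theta^2)$.\hfill$\Box$

\medskip
One can also arrange that $a$ has zero mean. Indeed, adding $\chi\in C_c^\infty(D^2)$ to $a$ changes $w$ by a solution of $-\Delta v={\rm div}(\chi\nabla^\perp b)$, $\p_\nu v=0$, and such a $v$ is smooth on $\bar D^2$.

\subsection{The $H^1$ counter-example}\label{SubH1}
{\bf Proof of Theorem \ref{ThH1}.} Let $s=\sqrt{1+t^2}$ and let $a,b,\varphi$ be as in \eqref{example}. Thus $\varphi$ is an odd function of $t$ alone, and:
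\[
V:=a+ib=\theta^{1/2}s^{-3/4}e^{-is},\qquad \varphi_t=s^{-1/2}.
\]

{\bf Step 1: the data.} Since $s\ge1$, $|s_t|\le1$ and $\frac\pi2<\theta<\frac{3\pi}2$, we have:
\[
|V|+|V_t|+|V_\theta|\le Cs^{-3/4}.
\]
The right-hand side tends to $0$ as $z\to\pm1$, so $a,b\in C^0(\bar D^2)$. It is also in $L^2(S)$, so $a,b\in H^1(D^2)$ by \eqref{conf}.

\medskip
{\bf Step 2: the equation.} As $\varphi$ is an odd Lipschitz function of $t$, \eqref{tfacts} shows that $\varphi\in W^{1,1}(D^2)$ and that $\varphi$ has zero mean. For $a+ib=\rho e^{i\omega}$, the area form in polar coordinates is $da\wedge db=\frac12d(\rho^2)\wedge d\omega$. Here $\rho^2=\theta s^{-3/2}$ and $\omega=-s$, so:
\begin{equation}\label{jac}
a_tb_\theta-a_\theta b_t=\tfrac12(\rho^2)_\theta\,s_t=\tfrac12s^{-3/2}s_t=-\varphi_{tt}.
\end{equation}
Let $\zeta\in C^1(\bar D^2)$. From \eqref{conf}, \eqref{jac} and $\varphi_\theta=0$ we get:
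\[
\int_{D^2}\nabla\varphi\cdot\nabla\zeta\,dx=\int_S\varphi_t\,\zeta_t\,dt\,d\theta
=-\int_S\varphi_{tt}\,\zeta\,dt\,d\theta=\int_{D^2}\zeta\,\nabla a\cdot\nabla^\perp b\,dx.
\]
The two integrals over $D^2$ converge absolutely, hence so do those over $S$. The middle equality is an integration by parts in $t$ for fixed $\theta$. It has no boundary terms, because $\zeta$ is bounded and $\varphi_t\to0$ as $|t|\to\infty$. Thus $\varphi$ is the solution of \eqref{NH} with zero mean.

\medskip
{\bf Step 3: the energy.} By \eqref{conf}:
\[
\int_{D^2}|\nabla\varphi|^2\,dx=\pi\int_{\R}\frac{dt}{\sqrt{1+t^2}}=+\infty.
\]
Finally $\varphi\sim2\sqrt t$ as $t\to+\infty$, so $\varphi$ is unbounded.\hfill$\Box$

\subsection{A variant with $L^{2,1}$ gradients}
This subsection is not needed for the theorems above. It shows that the same computation gives Hirsch's refinement. Like him, we superpose pieces concentrated at very different scales; ours have disjoint supports and therefore do not interact.

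\begin{Prop}[cf.\ {\cite[Section 3]{Hir}}]\label{PropLor}
In Theorem \ref{ThH1} one may require in addition that $\nabla a,\nabla b\in L^{2,1}(D^2)$.
\end{Prop}

{\bf Proof of Proposition \ref{PropLor}.} Fix a real function $\eta\in C_c^\infty((0,1))$ with $\int\eta^2=1$, and set:
\[
h(s)=\sum_{k\ge1}2^{-k}\eta(s-16^k),\qquad V=a+ib=(2\theta)^{1/2}h(s)e^{-is}.
\]
Let $\varphi$ be the odd function of $t$ with $\varphi_t=\int_s^\infty h(\sigma)^2d\sigma$.

Since $|t|\le s\le|t|+1$, the quantity $|V|+|V_t|+|V_\theta|$ is at most $C2^{-k}$ on $A_k=\{z\in D^2:16^k-1<|t|<16^k+1\}$, and it vanishes outside these sets. Hence $a,b\in C^0(\bar D^2)\cap H^1(D^2)$, as in Step 1. The conformal factor is:
\[
|\nabla t|=\frac{2}{|z+1|\,|z-1|}=\frac{2e^{|t|}}{\max\{|z+1|,|z-1|\}^2}.
\]
The maximum lies in $[1,2]$, so on $A_k$ this factor is comparable to $M_k=\exp(16^k)$, uniformly in $k$. Therefore $|A_k|\le CM_k^{-2}$, and $|\nabla V|\le C2^{-k}M_k$ on $A_k$. The square root being subadditive, we obtain:
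\[
\|\nabla V\|_{L^{2,1}}\le\sum_{k\ge1}|A_k|^{1/2}\sup_{A_k}|\nabla V|\le C\sum_{k\ge1}2^{-k}<\infty.
\]

As in \eqref{jac}, $a_tb_\theta-a_\theta b_t=h(s)^2s_t=-\varphi_{tt}$. Moreover $0\le\varphi_t\le1$ and $\varphi_t\to0$ as $|t|\to\infty$. So Step 2 applies, and $\varphi$ is the solution of \eqref{NH} with zero mean. For $0\le t\le16^k-1$ we have $s\le16^k$ and thus $\varphi_t\ge4^{-k}$. It follows that:
\[
\sup\varphi=\int_0^\infty\varphi_t\,dt\ge\int_0^\infty\varphi_t^2\,dt\ge\sum_{k\ge1}16^{-k}(16^k-16^{k-1})=+\infty.
\]
Hence $\varphi$ is neither in $L^\infty(D^2)$ nor in $H^1(D^2)$.\hfill$\Box$

\end{document}
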